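\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{{\cal S}^{n\times n}}
\newcommand{\done}{\hfill $\Box$\par\vskip 8pt}

\begin{document}
\title{A short proof of the Li--Li Liouville type theorem
for conformally invariant fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Entire solutions of particular conformally invariant equations were
classified by Obata (\cite{O}), Gidas, Ni and Nirenberg (\cite{GNN}),
Caffarelli, Gidas and Spruck (\cite{CGS}), Viaclovsky (\cite{V}), Chang,
Gursky and Yang (\cite{CGY}), and A.~Li and Y.Y.~Li (\cite{LL1}). The
general case is due to Li and Li (\cite{LL2}). Their second proof
(\cite{LL3}, published in \cite{LL4}) is the simplest one we know of. Both
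proofs rest on a lemma about superharmonic functions with an isolated
singularity. Further proofs and extensions, which also analyze such a
singularity, were given by Li (\cite{L}) and by Chu, Li and Li (\cite{CLL}).

The proof in this note needs no result on isolated singularities. It also
replaces the procedure of moving spheres by the choice of one extremal point.

Write $\Sn$ for the real symmetric $n\times n$ matrices, $\Sn_+$ for the
positive definite ones, $O(n)$ for the orthogonal group and $I$ for the
identity. The conformal Hessian of a positive $C^2$ function $u$ is
\[
A^u=-\frac{2}{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u
+\frac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u
-\frac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I.
\]
We consider an open set $U\subset\Sn$ and a function $F\in C^1(U)$ such that,
with $F_{ij}=\partial F/\partial M_{ij}$,
\begin{align}
&O^{-1}UO=U &&\forall\ O\in O(n),\label{1}\\
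&U\cap\{M+tN\mid t>0\}\ \mbox{is convex}
 &&\forall\ M\in\Sn,\ N\in\Sn_+,\label{2}\\
&F(O^{-1}MO)=F(M) &&\forall\ M\in U,\ O\in O(n),\label{3}\\
&(F_{ij}(M))>0 &&\forall\ M\in U.\label{4}
\end{align}

\begin{thm}[Li and Li \cite{LL2}]\label{thm1}
Let $n\ge3$ and let $(F,U)$ be as above. If a positive function
$u\in C^2(\R^n)$ satisfies
\begin{equation}\label{5}
A^u\in U,\qquad F(A^u)=1\qquad\mbox{in }\R^n
\end{equation}
and
\begin{equation}\label{6}
\Delta u\le0\qquad\mbox{in }\R^n,
\end{equation}
then
\begin{equation}\label{7}
u(x)\equiv\Big(\frac{a}{1+b^2|x-\bar x|^2}\Big)^{\frac{n-2}2},
\end{equation}
where $\bar x\in\R^n$, $a>0$, $b\ge0$, $2b^2a^{-2}I\in U$ and
$F(2b^2a^{-2}I)=1$.
\end{thm}

\begin{rem}\rm
The proof in \cite{LL3} and \cite{LL4} uses a lemma to start the spheres, an
argument to continue them, a calculus lemma for the case in which they never
stop, and the singularity lemma (lemmas 1 and 2 in \cite{LL2}).
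Proposition~\ref{prop1} below does the work of the first three. The fourth
is dropped: we use (\ref{6}) only to compare $u$ with $|y|^{2-n}$, which is
the first line of the proof in \cite{LL3}. This comparison suffices to show
that $u^{-2/(n-2)}$, minus a paraboloid, is constant in some direction, and
the equation then forces it to be constant in every direction.
\end{rem}

\begin{rem}\rm
Comparing a solution with its inversions about all centers is the idea of Li
and Zhu (\cite{LZhu}) and Li and Zhang (\cite{LZ}). The value of the critical
radius, and the plan of showing that the point called $c(x)$ below does not
depend on $x$, come from \cite{LL3}. Lemma~\ref{lem2} is essentially
contained in the proof of lemma 2.1 in \cite{LL1}; we prove it in full. The
unknown $u^{-2/(n-2)}$ is a standard one, see e.g.\ \cite{L}. The function
$D$ below is the quotient in Pompeiu's mean value theorem, and extremal
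arguments for functions of two points are familiar from, e.g., Korevaar
(\cite{K}). As far as we know, the proof of Proposition~\ref{prop1} and the
argument following (\ref{13}) are new.
\end{rem}

We quote two textbook facts and nothing else (lemma 3.4 and theorem 3.5 in
\cite{GT}). Let $L=\alpha_{ij}\partial_{ij}+\beta_i\partial_i+q$ have
continuous coefficients, with $(\alpha_{ij})>0$, in a connected open set
$\Omega$, and let $f\in C^2(\Omega)$. Repeated indices are summed.
\begin{itemize}
\item {\it Hopf lemma.} If $Lf=0$ and $f>0$ in an open ball $B$ with
$\overline B\subset\Omega$, and $f(p)=0$ at some $p\in\partial B$, then
$\nabla f(p)\ne0$. No sign condition on $q$ is required.
\item {\it Strong maximum principle.} If $q=0$, $Lf\ge0$ in $\Omega$, and $f$
attains its supremum in $\Omega$, then $f$ is constant.
\end{itemize}

From now on $u$ is as in Theorem~\ref{thm1}, $B_r=\{|y|<r\}$, and
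\[
w:=u^{-\frac2{n-2}},\qquad
\kappa:=\limsup_{|y|\to\infty}\frac{w(y)}{|y|^2}.
\]
By the chain rule,
\[
A^u=A[w]:=w\nabla^2w-\tfrac12|\nabla w|^2I.
\]
Neither the hypotheses nor $\kappa$ depend on the position of the origin.
Hence {\it the next three statements hold for every choice of origin}.

\begin{lem}\label{lem1}
$\max_{\partial B_r}w\ge\kappa r^2$ for all $r>0$. In particular
$\kappa<\infty$.
\end{lem}
{\bf Proof of Lemma~\ref{lem1}.}\ Since $u$ is positive and superharmonic,
the maximum principle gives $u(y)\ge(r/|y|)^{n-2}\min_{\partial B_r}u$ for
$|y|\ge r$. This says that $w(y)/|y|^2\le r^{-2}\max_{\partial B_r}w$.\done

\begin{lem}\label{lem2}
For $\rho>0$, let
\begin{equation}\label{8}
v(y):=\frac{|y|^2}{\rho}\,w\Big(\frac{\rho y}{|y|^2}\Big),\qquad y\ne0.
\end{equation}
If $v(p)=w(p)$ at some $p\ne0$, and $v(y)>w(y)$ for all $|y|>|p|$, then
$\nabla v(p)\ne\nabla w(p)$.
\end{lem}
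{\bf Proof of Lemma~\ref{lem2}.}\ We first recall why $v$ solves the same
equation as $w$. Put $z=\rho y/|y|^2$, $O=I-2y\otimes y/|y|^2$ and
$\sigma=\frac2\rho(w(z)-z\cdot\nabla w(z))$. Differentiation gives
$\nabla v=O\nabla w(z)+\frac2\rho w(z)y$, and then
\[
|\nabla v|^2=|\nabla w(z)|^2+2\sigma v,\qquad
\nabla^2v=\frac{\rho}{|y|^2}\,O\nabla^2w(z)O+\sigma I.
\]
Thus $A[v](y)=OA[w](z)O$. By (\ref{1}) and (\ref{3}), $A[v]\in U$ and
$F(A[v])=1$.

Let $f=v-w$ and suppose that $\nabla f(p)=0$. By Taylor's formula the
quadratic form $\nabla^2f(p)$ is nonnegative on the half space
$\{\xi\mid\xi\cdot p\ge0\}$, and so, being even, on $\R^n$. Therefore the
matrices $M_t:=(1-t)A[w]+tA[v]$ satisfy
\[
M_1(p)-M_0(p)=w(p)\nabla^2f(p)\ge0.
\]
For $t\in[0,1]$ and small $\epsilon>0$, both $P=M_0(p)-t\epsilon I$ and
$Q=M_1(p)+(1-t)\epsilon I$ lie in $U$, and $Q-P$ is positive definite. By
(\ref{2}), $U$ contains $(1-t)P+tQ=M_t(p)$. Since $U$ is open and $[0,1]$ is
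compact, $M_t(y)\in U$ for all $t\in[0,1]$ and all $y$ in a neighborhood of
$p$. There $\alpha_{ij}:=\int_0^1F_{ij}(M_t)\,dt$ is continuous and, by
(\ref{4}), positive definite, and
\[
0=F(M_1)-F(M_0)
=w\,\alpha_{ij}\partial_{ij}f-\tfrac12\alpha_{ii}\nabla(v+w)\cdot\nabla f
+(\alpha_{ij}\partial_{ij}v)f.
\]
The Hopf lemma, in a small ball touching $\partial B_{|p|}$ from outside at
$p$, gives $\nabla f(p)\ne0$, a contradiction.\done

For $0\le r\le s$ and $|\theta|=1$, consider the continuous function
\[
D(r,s,\theta):=w(r\theta)
-r\int_0^1\theta\cdot\nabla w\big((r+t(s-r))\theta\big)\,dt.
\]
It satisfies $D(0,s,\theta)=w(0)$ and
\begin{equation}\label{9}
D(r,s,\theta)=
\begin{cases}
\dfrac{s\,w(r\theta)-r\,w(s\theta)}{s-r}&\mbox{if }r<s,\\[2ex]
w(r\theta)-r\theta\cdot\nabla w(r\theta)&\mbox{if }r=s.
\end{cases}
\end{equation}
Geometrically, $D$ is the height over the origin of the line that meets the
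graph of $w$ over $r\theta$ and $s\theta$.

\begin{prop}\label{prop1}
$D(r,s,\theta)>0$ whenever $\kappa rs<w(0)$.
\end{prop}
{\bf Proof of Proposition~\ref{prop1}.}\ Otherwise, for some $T>0$ with
$\kappa T<w(0)$, the closed set
\[
Z:=\{(r,s,\theta)\mid 0\le r\le s,\ |\theta|=1,\ rs\le T,\
D(r,s,\theta)\le0\}
\]
is not empty. If $rs\le T$ and $s\to\infty$, then $r\to0$ and, uniformly in
$r$ and $\theta$,
\[
\Big(1-\frac rs\Big)D=w(r\theta)-rs\,\frac{w(s\theta)}{s^2}
\ge w(0)-\kappa T-o(1)>0.
\]
So $Z$ is compact. Let $\rho$ be the minimum of $rs$ on $Z$, and among the
minimum points choose $(r_0,s_0,\theta_0)$ with $s_0$ largest. We have
$\rho>0$, because $D=w(0)>0$ when $r=0$.

Since $D>0$ for $rs<\rho$, we have $D\ge0$ on $\{rs=\rho\}$. Equality holds
at $(r_0,s_0,\theta_0)$, and it fails when $s>s_0$. For $v$ as in (\ref{8}),
formula (\ref{9}) gives
\begin{equation}\label{10}
(v-w)(s\theta)=\Big(\frac{s^2}\rho-1\Big)\,
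D\Big(\frac\rho s,s,\theta\Big),\qquad s\ge\sqrt\rho.
\end{equation}
Hence $v=w$ at $p:=s_0\theta_0$, and $v>w$ for $|y|>|p|$. If
$s_0>\sqrt\rho$, then $p$ is a local minimum point of $v-w$. If
$s_0=\sqrt\rho$, then both factors in (\ref{10}) vanish at $p$, so
$(v-w)(y)=o(|y-p|)$ for $|y|\ge|p|$. In either case
$\nabla v(p)=\nabla w(p)$, which contradicts Lemma~\ref{lem2}.\done

\noindent
{\bf Proof of Theorem~\ref{thm1}.}\ It is enough to show that, for some
$\bar x\in\R^n$ and some constant $d$,
\begin{equation}\label{11}
w(y)\equiv\kappa|y-\bar x|^2+d.
\end{equation}
Indeed, then $d=w(\bar x)>0$, and (\ref{7}) holds with $a=1/d$ and
$b=\sqrt{\kappa/d}$. Moreover $A^u=2\kappa dI=2b^2a^{-2}I$, so the conditions
on $a$ and $b$ follow from (\ref{5}).

If $\kappa=0$, then Proposition~\ref{prop1}, with $r=s$ and with the origin
at $x$, gives $w(y)+\nabla w(y)\cdot(x-y)>0$ for all $x$ and $y$. A positive
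affine function of $x$ is constant, so $\nabla w\equiv0$ and (\ref{11})
holds.

Let $\kappa>0$. For large $s$ take $r=w(0)/(\kappa s)$. By
Proposition~\ref{prop1} and continuity, $D(r,s,\theta)\ge0$. Hence, uniformly
in $\theta$,
\[
w(s\theta)\le\frac sr\,w(r\theta)
=\frac sr\big(w(0)+r\theta\cdot\nabla w(0)+O(r^2)\big)
=\kappa s^2+s\theta\cdot\nabla w(0)+O(1).
\]
Apply this with the origin at an arbitrary point $x$ and complete the square.
We obtain a constant $C(x)$ such that
\begin{equation}\label{13}
w(y)\le\kappa|y-c(x)|^2+C(x)\quad\forall\ y\in\R^n,\qquad
\mbox{where }c(x):=x-\frac{\nabla w(x)}{2\kappa}.
\end{equation}

Let $V$ be the affine hull of $c(\R^n)$. Choose finitely many points
$c_0,\dots,c_k$ of $c(\R^n)$ whose affine hull is $V$, and move the origin to
their barycenter. Then $\sum c_i=0$ and $V$ is the linear span of the $c_i$.
Let $y'$ denote the orthogonal projection of $y$ onto $V$, and set
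\[
h(y):=w(y)-\kappa|y|^2.
\]
Since $\nabla h=-2\kappa c$ takes its values in $V$, we have $h(y)=h(y')$.
For a unit vector $\xi\in V$, the numbers $c_i\cdot\xi$ have sum zero and are
not all zero, so the largest of them is positive. By (\ref{13}) and
compactness, there are constants $C$ and $\delta>0$ with
\[
h(y)\le C-2\kappa\max_i\,c_i\cdot y\le C-\delta|y'|.
\]
This has two consequences. First, $h$ attains its supremum. Second,
$V\ne\R^n$, because $\max_{\partial B_r}h\ge0$ for every $r$ by
Lemma~\ref{lem1}.

Take a unit vector $e$ orthogonal to $V$. Substituting $w=\kappa|y|^2+h$
gives
\[
A[w]=w\nabla^2h
+\Big(2\kappa(h-y\cdot\nabla h)-\tfrac12|\nabla h|^2\Big)I.
\]
On the right hand side, only the factor $w$ changes when $y$ moves in the
direction $e$. Thus
\[
A[w](y+te)=A[w](y)+\kappa(2t\,y\cdot e+t^2)\nabla^2h(y).
\]
Differentiating $F(A[w](y+te))=1$ at $t=0$, we find
\[
F_{ij}(A[w](y))\,\partial_{ij}h(y)=0
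\]
when $y\cdot e\ne0$, and by continuity for all $y$. By (\ref{4}) and the
strong maximum principle, $h$ is constant. This is (\ref{11}), and the proof
of Theorem~\ref{thm1} is complete.\done

\begin{rem}\rm
Since (\ref{6}) enters only through Lemma~\ref{lem1}, the same proof works
under the optimal cone condition of \cite{CLL} (that paper also allows less
regular $F$ and $u$, which we do not treat). Instead of (\ref{6}), assume
that the eigenvalues of $A^u$ lie in a closed symmetric cone $K\subset\R^n$
with $K+[0,\infty)^n\subset K$ and $(1,-1,\dots,-1)\notin K$. Fix $\gamma>0$
with $\mu:=(1+\gamma,-1,\dots,-1)\notin K$. For $r\le|y|<R$ let
\[
\phi=(|y|^{-\gamma}-R^{-\gamma})^{-2/\gamma},\qquad
m=\frac{y\cdot\nabla\phi}{\phi}=\frac2{1-(|y|/R)^\gamma}>2.
\]
As $y\cdot\nabla m=\frac\gamma2m(m-2)$, the eigenvalues of $A[\phi]$ are
$\frac12|y|^{-2}\phi^2m(m-2)\,\mu$. At an interior maximum point of $w/\phi$
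we would have $A[w]\le(w/\phi)^2A[\phi]$, and so $\mu\in K$. Since
$w/\phi\to0$ at $\partial B_R$, the maximum is attained on $\partial B_r$.
Letting $R\to\infty$ gives $w(y)/|y|^2\le r^{-2}\max_{\partial B_r}w$ for
$|y|\ge r$, and Lemma~\ref{lem1} follows.
\end{rem}

\end{document}
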